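\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pt}{\partial_t}
\newcommand{\ov}{\overline}
\newcommand{\jp}{\langle p\rangle}
\newcommand{\cW}{\mathcal W}
\newcommand{\cM}{\mathcal M}
\newcommand{\bn}{\mathbf n}
\newcommand{\kk}{\mathsf k}

\begin{document}

\title[Two compressible fluids and an undamped shell]{Weak solutions for two compressible fluids in an undamped Koiter shell: the exponent $9/5$ and non-comparable densities}
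\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study two compressible viscous fluids with a common velocity, enclosed by a nonlinear Koiter shell in three dimensions. Kalousek, Mitra and Ne\v{c}asov\'a constructed weak solutions when the densities are comparable and the larger adiabatic exponent exceeds $2$, or equals $2$ and the shell is damped. We lower this threshold to $9/5$, endpoint included, without damping and without monotonicity of the pressure. We also remove the comparability of the densities whenever $\gamma\ge\beta>3/2$ and $2/\gamma+1/\beta\le5/3$. One exponent may thus lie below $9/5$, which appears to be new even in a fixed domain. For a single fluid we obtain every exponent above $3/2$, in place of $12/7$. The proof combines a pressure estimate, valid without loss up to the non-Lipschitz interface, with a compactness argument that needs only one of the densities to be square integrable.
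\end{abstract}

\maketitle

\section{Introduction}

We start with the geometry. Let $\Gamma$ be the flat two-dimensional torus, and let $\Omega\subset\R^3$ be a bounded domain whose boundary is the image of a smooth embedding $\varphi:\Gamma\to\R^3$. Write $\nu(y)$ for the outer unit normal at $\varphi(y)$, and orient $\Gamma$ accordingly. Choose finite numbers $z_-<0<z_+$ such that
\[
\Lambda(y,z)=\varphi(y)+z\nu(y)
\]
is a diffeomorphism of $\Gamma\times(z_-,z_+)$ onto a neighbourhood of $\partial\Omega$. We use $(y,z)$ as coordinates there. A displacement $\eta(t,\cdot):\Gamma\to(z_-,z_+)$ determines the interface $\Sigma_\eta(t)=\{z=\eta(t,y)\}$, the enclosed domain $\Omega_\eta(t)$, and the set $Q_\eta=\{(t,x):0<t<T,\ x\in\Omega_\eta(t)\}$.

The densities $\rho,Z$, the velocity $u$ and the displacement $\eta$ are governed by
\begin{equation}\label{system}
\begin{aligned}
\pt\rho+\dv(\rho u)=0,\qquad \pt Z+\dv(Zu)&=0&&\text{in }Q_\eta,\\
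\pt(ru)+\dv(ru\otimes u)+\nabla P(\rho,Z)&=\dv\mathbb S(\mathbb Du)&&\text{in }Q_\eta,\\
\pt^2\eta-\zeta\Delta\pt\eta+K'(\eta)&=F\cdot\nu&&\text{on }(0,T)\times\Gamma,\\
u(t,\Lambda(y,\eta(t,y)))&=\pt\eta\,\nu&&\text{on }(0,T)\times\Gamma,\\
(\rho,Z,ru,\eta,\pt\eta)|_{t=0}&=(\rho_0,Z_0,M_0,\eta_0,\eta_1).
\end{aligned}
\end{equation}
Here $r=\rho+Z$, $\mathbb Du$ is the symmetric gradient, and
\[
\mathbb S(\mathbb Du)=2\mu\big(\mathbb Du-\tfrac13\dv u\,\mathbb I\big)+\lambda\dv u\,\mathbb I,\qquad\mu,\lambda>0 .
\]
The damping coefficient is $\zeta\ge0$, $K$ is the Koiter energy of Section \ref{sec:koiter}, and $F$ is the force that the mixture exerts on the shell. This is the system of Kalousek, Mitra and Ne\v{c}asov\'a \cite{KMN}. They solve it for comparable densities when the larger adiabatic exponent is greater than $2$, or at least $2$ if $\zeta>0$.

\subsection{Hypotheses}
For $\xi=(\xi_1,\xi_2)\in[0,\infty)^2$ we write $|\xi|=\xi_1+\xi_2$.
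\begin{description}
\item[H1] The exponents satisfy
\begin{equation}\label{exponents}
\gamma\ge\beta>\frac32,\qquad \frac2\gamma+\frac1\beta\le\frac53 .
\end{equation}
\item[H2] $\eta_0\in W^{2,2}(\Gamma)$ takes values in $(z_-,z_+)$, and $\eta_1\in L^2(\Gamma)$. The densities $\rho_0\in L^\gamma(\Omega_{\eta_0})$ and $Z_0\in L^\beta(\Omega_{\eta_0})$ are nonnegative. With $r_0=\rho_0+Z_0$, we have $M_0=0$ on $\{r_0=0\}$ and $|M_0|^2/r_0\in L^1(\Omega_{\eta_0})$.
\item[H3] $P$ is continuous on $[0,\infty)^2$, $P(0)=0$, and for some $c,C>0$
\[
c(\xi_1^\gamma+\xi_2^\beta)-C\le P(\xi)\le C(\xi_1^\gamma+\xi_2^\beta+1).
\]
\item[H4] For each $R>1$ there is $L_R$ such that $P(\tau\xi)\ge P(\xi)-L_R(\tau-1)$ whenever $1/R\le|\xi|\le R$ and $1\le\tau\le2$.
\item[H5] If $\beta<9/5$, then $Z\mapsto P(0,Z)-cZ^\beta$ is nondecreasing for some $c>0$.
\end{description}
Throughout the paper we put
\begin{equation}\label{ms}
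m=\min\{\beta,\tfrac95\},\quad s=2-\frac3m\in(0,\tfrac13],\quad
H(\xi)=|\xi|\int_1^{|\xi|}P\Big(\frac{\tau\xi}{|\xi|}\Big)\frac{d\tau}{\tau^2},\quad H(0)=0 .
\end{equation}

\begin{remark}
Condition \eqref{exponents} holds if $\gamma\ge\beta\ge9/5$, and also if $\gamma\ge2$ and $3/2<\beta\le\gamma$. No relation between $\rho_0$ and $Z_0$ is assumed, and either may vanish. Every locally Lipschitz function satisfies \textbf{H4}. Admissible pressures include
\[
P=\rho^\gamma+Z^\beta+\sum_{i=1}^NC_i\rho^{a_i}Z^{b_i},\qquad C_i\in\R,\quad a_i>0,\quad b_i\ge0,\quad \frac{a_i}\gamma+\frac{b_i}\beta<1,
\]
and, when $\beta\ge9/5$, laws as far from monotone as $(\rho^\gamma+Z^\beta)(2+\sin e^{\rho+Z})$.
\end{remark}

\subsection{Definition of weak solution and main result}
Densities are always extended by zero outside the fluid domain.

\begin{mydef}\label{def:weak}
A quadruple $(\rho,Z,u,\eta)$ is a bounded energy weak solution of \eqref{system} on $(0,T)$ if $\eta$ takes values in a compact subset of $(z_-,z_+)$, $\eta(0)=\eta_0$, $\rho,Z\ge0$,
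\begin{gather*}
\rho^\gamma+Z^\beta+r|u|^2\in L^\infty(0,T;L^1(\R^3)),\qquad u\in L^2(0,T;W^{1,2}(\Omega_\eta(t))),\\
\eta\in L^\infty(0,T;W^{2,2})\cap L^2(0,T;W^{2+\sigma,2}),\qquad \pt\eta\in L^\infty(0,T;L^2)\cap L^2(0,T;W^{\sigma,2})
\end{gather*}
for some $\sigma>0$, $\zeta\nabla\pt\eta\in L^2$, and the following hold.
\begin{enumerate}
\item[(i)] The trace of $u$ on $\Sigma_\eta$ is $\pt\eta\,\nu$.
\item[(ii)] Both continuity equations hold in distributions on $[0,T)\times\R^3$, with initial values $\rho_0$ and $Z_0$.
\item[(iii)] If $\phi\in C_c^\infty([0,T)\times\R^3;\R^3)$ has a trace of the form $b\nu$ on $\Sigma_\eta$, then $\cM(\phi,b)=0$, where
\begin{align*}
\cM(\phi,b)={}&\int_{Q_\eta}\big(ru\cdot\pt\phi+ru\otimes u:\nabla\phi+P(\rho,Z)\dv\phi-\mathbb S(\mathbb Du):\nabla\phi\big)\\
&+\int_0^T\!\!\int_\Gamma(\pt\eta\,\pt b-\zeta\nabla\pt\eta\cdot\nabla b)-\int_0^T\langle K'(\eta),b\rangle\\
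&+\int_{\Omega_{\eta_0}}M_0\cdot\phi(0)+\int_\Gamma\eta_1b(0).
\end{align*}
\item[(iv)] For a.e.\ $t\in(0,T)$,
\begin{multline*}
\int_{\Omega_\eta(t)}\Big(\frac{r|u|^2}2+H(\rho,Z)\Big)+\int_\Gamma\frac{|\pt\eta(t)|^2}2+K(\eta(t))+\int_0^t\!\!\int_{\Omega_\eta}\mathbb S(\mathbb Du):\nabla u\\
+\zeta\int_0^t\!\!\int_\Gamma|\nabla\pt\eta|^2\le\int_{\Omega_{\eta_0}}\Big(\frac{|M_0|^2}{2r_0}+H(\rho_0,Z_0)\Big)+\int_\Gamma\frac{|\eta_1|^2}2+K(\eta_0).
\end{multline*}
\end{enumerate}
\end{mydef}

By (ii) and (iii), the functions $\rho$, $Z$, $ru$ and $\pt\eta$ have weakly continuous representatives that attain the data. The identities can therefore be written with any terminal time, as in \cite{KMN}. We take $\varphi$ smooth only so that fields parallel to $\nu$ can be $C^\infty$ test functions. The estimates below involve just the $C^4$ norm of $\varphi$.

\begin{thm}\label{thm:main}
Assume \textbf{H1}--\textbf{H5} and let $\zeta\ge0$. There are $T_*\in(0,\infty]$ and a quadruple $(\rho,Z,u,\eta)$ which is a bounded energy weak solution on $(0,T)$ for every $T<T_*$. For each such $T$,
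\begin{equation}\label{gain}
\rho^\gamma+Z^\beta\in L^{5/3-1/m}(Q_\eta),
\end{equation}
and $\int G(\rho,Z)\,dx=\int G(\rho_0,Z_0)\,dx$ a.e.\ in time for every continuous, positively $1$-homogeneous $G$. If $T_*<\infty$, then $\eta(t)$ converges uniformly as $t\to T_*$ to a function that attains the value $z_-$ or $z_+$.
\end{thm}

\begin{cor}\label{cor}
Let $\zeta\ge0$.
\begin{enumerate}
\item[(a)] Let $\gamma=\beta\ge9/5$, and let the data satisfy \textbf{H2}. Suppose that $(\rho_0,Z_0)$ takes values in a closed convex cone $\mathcal O\subset[0,\infty)^2$, and that $P$ is given only on $\mathcal O$, where it satisfies \textbf{H3} and \textbf{H4}. Then Theorem \ref{thm:main} holds, with $(\rho,Z)\in\mathcal O$. In particular, the existence theorem of \cite{KMN} extends to
\[
\max\{\gamma,\beta\}\ge\tfrac95,\qquad\min\{\gamma,\beta\}>0,\qquad\zeta\ge0 .
\]
\item[(b)] For a single fluid with pressure $Z^\beta$, a weak solution exists up to the same degeneracy for every $\beta>3/2$.
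\end{enumerate}
\end{cor}

\begin{remark}
One would like to have Theorem \ref{thm:main} for all $\gamma\ge\beta>3/2$. We do not prove this. The second inequality in \eqref{exponents} is used at exactly one point, to obtain the integrability \eqref{key} of $\rho\dv u$. The rest of the proof works for all $\gamma\ge\beta>3/2$. To our knowledge, the range $\gamma<9/5$ is open for a general two-fluid pressure even in a fixed domain.
\end{remark}

\subsection{Ideas, strategy and some further comments}
We take the solutions of \cite{KMN}, with an artificial pressure, as approximations. The work lies in the uniform estimates and in the limit passage.
\begin{itemize}
\item The energy does not make the interface Lipschitz. However, after stretching the normal variable, a $W^{2,2}$ graph is close to a plane at every point and every scale, although the planes may be steep. This yields a regularized distance $d$ and a transversal field $X$ with scale-invariant bounds. It also yields an extension operator with no loss of integrability.
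\item Testing with $d^{1-s}X$ bounds $\int Pd^{-s}$. This weight is exactly what is needed to absorb the errors of a Newtonian potential truncated at the radius $d$. We thus recover the classical gain of integrability up to the interface. In particular $\rho\in L^2(Q_\eta)$.
\item The density $Z$ need not be square integrable. We show that the limit equations can still be renormalized where $r$ is bounded. We then use $\rho$ as a weight, which makes the error of a cut-off at large $r$ tend to zero. This removes all oscillations on $\{\rho>0\}$, with no monotonicity. On $\{\rho=0\}$ only one fluid is present, and Feireisl's argument applies.
\end{itemize}

\subsection{Bibliographical remarks}
\begin{itemize}
\item \textit{(i) One fluid in a fixed domain.} The basic results are those of Lions \cite{Lions} for $\gamma\ge9/5$ and of Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP} for $\gamma>3/2$. Lemma \ref{lem:chain} is a localized, vector-valued form of Feireisl's renormalization argument \cite{Fei}. Bresch and Jabin \cite{BJ} treat non-monotone pressures on the torus, assuming $|P'|\le C\rho^{\tilde\gamma-1}$ and $\gamma>\frac35(\max\{2,\tilde\gamma\}+1)$. The idea of discarding a set of small mass by means of a weight is theirs, and Lemma \ref{lem:defect} uses it in a qualitative form. Two recent preprints reach $\gamma>4/3$ \cite{HPZ} and $\gamma>9/8$ \cite{LZ}. They involve neither a second density nor a moving boundary.
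\item \textit{(ii) Two fluids in a fixed domain.} Compactness of the ratio of the densities goes back to Vasseur, Wen and Yu \cite{VWY}. Novotn\'y and Pokorn\'y \cite{NP} reach $9/5$ for general pressures when one density dominates the other. Wen \cite{Wen} removes the domination for $P=\rho^\gamma+Z^\beta$ when both exponents are at least $9/5$; see \cite{BZ} for recent work in that range.
\item \textit{(iii) Fluid--structure interaction.} For one compressible fluid and an undamped shell, Breit and Schwarzacher \cite{BS1,BS2} require $\gamma>12/7$. The same bound appears with slip conditions in \cite{LMN}, where $3/2$ is reached with damping. Following \cite{Ku}, the argument of \cite{BS1} excludes concentration of the pressure at the interface with a test function built from the distance to it. Proposition \ref{prop:pressure} is a quantitative version of this idea. The shell estimate follows Muha and Schwarzacher \cite{MS}. Traces and a Korn identity on $W^{2,2}$ graphs are studied by Lengeler and R\r{u}\v{z}i\v{c}ka \cite{LR}. Implicitly defined regularized distances are due to Lieberman \cite{Lie}. The extension property proved in Lemma \ref{lem:dist} is also a consequence of the theory of Zygmund domains \cite{JK,Jones}.
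\end{itemize}

\section{Geometry, key lemmas and the nonlinear Koiter energy}\label{sec:geo}

In this section $\eta$ is subject to the following assumption.

\medskip\noindent\textbf{Assumption (A).} $\|\eta\|_{L^\infty(0,T;W^{2,2})}\le A$, $\pt\eta\in L^\infty(0,T;L^2)$, and $\eta$ takes values in a compact interval $J\subset(z_-,z_+)$.\medskip

Constants depend only on $A$, $J$, the exponents and the fixed geometric and physical parameters. Fix $\chi\in C_c^\infty(z_-,z_+)$ that equals $1$ near $J$ and whose support is an interval. Put
\[
U=\Lambda(\Gamma\times\supp\chi),\qquad\bn=\chi(z)\nu(y),\qquad \phi_b=b(t,y)\,\bn .
\]
The field $\phi_b$ has trace $b\nu$ on $\Sigma_\eta$, and $\dv\phi_b=b\dv\bn$. Traces are taken along the normal segments, on almost all of which a Sobolev function is absolutely continuous.

\subsection{Regularized distance and extension}

\begin{lem}\label{lem:dist}
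Under \textup{(A)} there are a constant $\ell_0\in(0,\frac12)$, locally Lipschitz maps $d:Q_\eta\to(0,\ell_0]$ and $X:Q_\eta\to\R^3$, and a function $\cW\ge0$, such that $d$ extends continuously by zero to the interface and
\begin{gather}
|\nabla d|+|X|+d|\nabla X|\le C,\qquad|\pt d|+d|\pt X|\le C\cW,\label{d1}\\
X\cdot\nabla d\ge\tfrac12\quad\text{and}\quad d\,|\dv X|\le\tfrac1{16}\qquad\text{where }d\le\ell_0/2,\label{d2}\\
\int_{\Omega_\eta(t)}\cW^qd^{q/2-3}\le C\|\pt\eta(t)\|_{L^4(\Gamma)}^q\qquad(4<q<6).\label{d3}
\end{gather}
Moreover, there is an extension operator $W^{1,2}(\Omega_\eta(t))\to W^{1,2}(\R^3)$ of norm at most $C$. It is measurable in $t$, and the extensions are supported in a fixed ball.
\end{lem}

\begin{proof}
\emph{Step 1: collars.} Let $\eps$ be a small absolute constant, and put $N=A/\eps$. We work in the coordinates $\hat x=(y,\hat z)$, $\hat z=z/N$. There the interface is the graph of $g=\eta/N$, and $\|\nabla^2g\|_{L^2}\le\eps$. The constants in $O(\cdot)$ are absolute.

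Let $\omega$ be an even mollifier supported in the unit disc. For $0<\ell<\frac12$ put $g_\ell=\omega_\ell*g$, $p=\nabla g_\ell$ and $\jp=(1+|p|^2)^{1/2}$. Then
\begin{equation}\label{flat}
|\partial_\ell g_\ell|+\ell|\nabla_yp|+\ell|\partial_\ell p|=O(\eps).
\end{equation}
Indeed, the last two terms are at most $C\ell^{-1}\int_{B_\ell(y)}|\nabla^2g|$. Since $\omega$ is even, the first is controlled by the mean oscillation of $\nabla g$ on $B_\ell(y)$. Now apply the inequalities of H\"older and Poincar\'e.

In particular $|p|\le C\log(1/\ell)$. Hence $F_\pm=g_\ell\pm\ell\jp$ tends to $g$ uniformly as $\ell\to0$, and
\begin{equation}\label{Fpm}
\nabla_yF_\pm=p+O(\eps),\qquad\partial_\ell F_\pm=\pm\jp+O(\eps).
\end{equation}
The equations $\hat z=F_\pm(t,y,\ell)$, $0<\ell<\ell_0$, therefore define $\ell$ as a function on an outer and on an inner collar of the interface. We take $\ell_0$ so small that both collars lie in $\{\chi=1\}$. With the unit vector $e=(-p,1)/\jp$, evaluated at this $\ell$, we obtain
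\begin{equation}\label{ell}
\nabla_{\hat x}\ell=\pm e+O(\eps),\qquad|\nabla_{\hat x}e|=O\big(\eps/(\ell\jp)\big).
\end{equation}

\emph{Step 2: distance.} Put $d=\ell$ in the inner collar and $d=\ell_0$ in the rest of $Q_\eta$. Let $X$ be the push-forward of $-e$ to the physical variables, multiplied by a smooth function of $d$ that equals $1$ on $[0,\ell_0/2]$ and vanishes near $\ell_0$. Where $d\le\ell_0/2$, \eqref{ell} gives
\[
X\cdot\nabla d=1+O(\eps),\qquad|\dv X|\le O(\eps)/d+C .
\]
The last constant comes from the Jacobian of the change of variables and does not depend on $\ell_0$. Choosing $\eps$ and then $\ell_0$ small proves \eqref{d2} and the first half of \eqref{d1}.

Let $w=\pt\eta(t)$ and $W_\ell(y)=\ell^{-2}\int_{B_\ell(y)}|w|$. For fixed $(y,\ell)$ we have $|\pt F_-|+\ell|\pt p|\le CW_\ell$. By \eqref{flat}, \eqref{Fpm} and $|\partial e/\partial p|\le C/\jp$, the second half of \eqref{d1} holds with $\cW=W_d/\jp$ in the inner collar and $\cW=0$ elsewhere.

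The volume element of the collar is comparable to $\jp\,dy\,d\ell$. Also $W_\ell\le C\min\{Mw,\ell^{-1/2}\|w\|_4\}$, where $M$ is the maximal operator. Splitting the $\ell$-integral at $\ell=(\|w\|_4/Mw)^2$, we find
\[
\int\cW^qd^{q/2-3}\le C\int_\Gamma\int_0^{\ell_0}W_\ell^q\,\ell^{q/2-3}\,d\ell\,dy\le C\|w\|_4^{q-4}\int_\Gamma(Mw)^4\le C\|w\|_4^q .
\]

\emph{Step 3: reflection.} For a point of the outer collar set
\[
\mathsf R(\hat x)=\big(y',F_-(t,y',\ell)\big),\qquad y'=y+2\ell p/\jp .
\]
For fixed $\ell$ the map $y\mapsto y'$ has derivative $I+O(\eps)$, so it is a diffeomorphism of $\Gamma$. Thus $\mathsf R$ maps the outer collar bijectively onto the inner one. By \eqref{flat}, $p(y',\ell)=p+O(\eps)$. Using \eqref{Fpm} for both signs and \eqref{ell}, we compute the differentials
\begin{align*}
dy'&=dy+2\frac p\jp\,d\ell+O\Big(\frac\eps\jp\Big)|d\hat x|,\\
d\hat z'&=p\cdot dy'-\jp\,d\ell+O(\eps)|d\hat x|=d\hat z-\frac2\jp\,d\ell+O(\eps)|d\hat x| .
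\end{align*}
That is, $D\mathsf R=I-2e\otimes e+O(\eps)$. Extended by the identity on the fluid side, $\mathsf R$ is continuous across the interface, and hence Lipschitz. The extension of $f$ is $f\circ\mathsf R$ multiplied by a cut-off in $\ell$. The norm bound follows by a change of variables when $f$ is smooth. Smooth functions on $\R^3$ are dense in $W^{1,2}(\Omega_\eta(t))$, because the boundary is a continuous graph.
\end{proof}

For $0<a\le\frac34$ and $\eps>0$, the field $Y=(d^{1-a}-\eps)_+X$ is Lipschitz and vanishes near the interface. By \eqref{d1} and \eqref{d2}, uniformly in $\eps$,
\begin{equation}\label{Y}
\begin{gathered}
|Y|\le Cd^{1-a},\qquad|\nabla Y|\le Cd^{-a},\qquad|\pt Y|\le C\cW d^{-a},\\
\dv Y\ge\tfrac1{16}d^{-a}\mathbf 1_{\{d^{1-a}>\eps\}}-C .
\end{gathered}
\end{equation}

\subsection{Korn's inequality and weighted estimates}
Time is fixed in this subsection. Functions in $W^{1,2}(\Omega_\eta)$ are extended by Lemma \ref{lem:dist}.

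\begin{lem}\label{lem:korn}
If $u\in W^{1,2}(\Omega_\eta;\R^3)$ has trace $w\nu$, then for each $\tau<\frac12$
\[
\|w\|_{L^4}+\|w\|_{W^{\tau,2}}\le C\|u\|_{W^{1,2}},\qquad\|u\|_{W^{1,2}}\le C\big(\|\mathbb Du\|_{L^2(\Omega_\eta)}+\|w\|_{L^2}\big).
\]
\end{lem}

\begin{proof}
Integration along the normal segments gives $\|w\|_4^4\le C\int(|u|^3|\nabla u|+|u|^4)$, and $W^{1,2}(\R^3)\subset L^6$. Since $\nabla\eta\in L^q$ for all finite $q$, the function $u(\Lambda(y,\eta(y)+z))$ is bounded in $W^{1,q}$ of a flat strip for every $q<2$. Its trace lies in $W^{1-1/q,q}(\Gamma)\subset W^{2-3/q,2}(\Gamma)$. This proves the first inequality.

For the second, let $f=u\cdot\nu$ in $U$ and $v=f\bn$. Then $u-v$ has zero trace. Cut it off where $\eta-z<\eps$ and use the one-dimensional Hardy inequality. This shows that its zero extension is in $W^{1,q}(\R^3)$ for $q<2$, and hence in $W^{1,2}(\R^3)$.

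The form $\mathcal N(B)=(\tr B)^2-\tr(B^2)$ is a null Lagrangian, so $\int_{\Omega_\eta}\mathcal N(\nabla u)=\int_{\Omega_\eta}\mathcal N(\nabla v)$. It vanishes on matrices of rank one, so $|\mathcal N(\nabla v)|\le C|f|(|\nabla u|+|u|)$. Since $|\nabla u|^2=2|\mathbb Du|^2-(\dv u)^2+\mathcal N(\nabla u)$, we obtain
\[
\|\nabla u\|_2^2\le2\|\mathbb Du\|_2^2+C\|f\|_{L^2(U\cap\Omega_\eta)}\|u\|_{W^{1,2}} .
\]
From $\partial_zf=\nu\cdot\mathbb Du\,\nu$ we get $\|f\|_2\le C(\|\mathbb Du\|_2+\|w\|_2)$. In the same way, using also Poincar\'e's inequality in the fixed inner part of the domain, $\|u\|_2\le C(\|\nabla u\|_2+\|w\|_2)$. Young's inequality finishes the proof.
\end{proof}

We use the trace inequality of Adams \cite{Adams}: if $q>2$ and a measure $\mathfrak m$ on $\R^3$ satisfies $\mathfrak m(B_R)\le LR^{q/2}$ for all balls, then
\begin{equation}\label{adams}
\|u\|_{L^q(\mathfrak m)}\le C_qL^{1/q}\|\nabla u\|_{L^2(\R^3)},\qquad u\in W^{1,2}(\R^3).
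\end{equation}

\begin{lem}\label{lem:weighted}
Let $0\le r\in L^m(\Omega_\eta)$, and let $u\in W^{1,2}(\Omega_\eta)$ have trace $\pt\eta\,\nu$. Then
\begin{equation}\label{w1}
\int_{\Omega_\eta}d^{-2s}\le C,\qquad\int_{\Omega_\eta}r\big(|u|^2+|u|\cW\big)d^{-s}\le C\|r\|_m\|u\|_{W^{1,2}}^2 .
\end{equation}
For every function $f=f(y)$,
\begin{equation}\label{w2}
\int_Ur|u||f|\le C\|r\|_m\|u\|_{W^{1,2}}\|f\|_{L^{4/(1+2s)}(\Gamma)} .
\end{equation}
\end{lem}

\begin{proof}
We claim that
\begin{equation}\label{ball}
\int_{B_R\cap\Omega_\eta}d^{-a}\le CR^{3-a}\qquad(0<a\le\tfrac34).
\end{equation}
It suffices to take $R\le1$, and the claim is clear if $d\ge R$ on $B_R\cap\Omega_\eta$. Otherwise $d\le CR$ on $B_{2R}$, since the zero extension of $d$ is Lipschitz. Integrate the last inequality of \eqref{Y} against a cut-off between $B_R$ and $B_{2R}$, integrate by parts, and let $\eps\to0$. This gives \eqref{ball}, and with it the first bound in \eqref{w1}.

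The conjugate exponent $m'$ lies in $[\frac94,3)$, and $a=sm'=3-m'\le\frac34$. Apply \eqref{adams} with $q=2m'$ to $\mathfrak m=d^{-a}\mathbf 1_{\Omega_\eta}dx$. Together with \eqref{d3} and Lemma \ref{lem:korn}, it yields
\[
\int_{\Omega_\eta}\big(|u|^{2m'}+\cW^{2m'}\big)d^{-sm'}\le C\|u\|_{W^{1,2}}^{2m'} .
\]
H\"older's inequality now gives the second bound in \eqref{w1}.

Finally, put $p_*=4/(1+2s)\ge m'$. The measure $|f|^{m'}\mathbf 1_Udx$ gives a ball $B_R$ mass at most $CR^{3-2m'/p_*}\|f\|_{p_*}^{m'}$, and $3-2m'/p_*=m'/2$. So \eqref{w2} follows from \eqref{adams} with $q=m'$.
\end{proof}

\subsection{Renormalized continuity equations}
We recall the lemma of DiPerna and Lions \cite{DL}. Suppose that $V\in L^2((0,T)\times\R^3;\R^N)$ and $u\in L^2(0,T;W^{1,2}(\R^3))$. Suppose that $\pt V_i+\dv(V_iu)=S_i\in L^1$, with initial value $V_0\in L^2$. Then, for $B\in C^1$ with bounded gradient,
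\begin{equation}\label{DL}
\pt B(V)+\dv(B(V)u)=\big(B(V)-V\cdot\nabla B(V)\big)\dv u+\nabla B(V)\cdot S,
\end{equation}
with initial value $B(V_0)$.

Let $\mathcal G$ be the class of Lipschitz functions $G$ on $[0,\infty)^2$ that vanish at the origin, are $C^1$ elsewhere, and for which
\[
G^\flat(\xi)=\xi\cdot\nabla G(\xi)-G(\xi)
\]
is bounded. After a cut-off near the origin, \eqref{DL} shows that square integrable solutions $\xi=(\rho,Z)$ of the continuity equations satisfy
\begin{equation}\label{ren}
\pt G(\xi)+\dv(G(\xi)u)=-G^\flat(\xi)\dv u\qquad(G\in\mathcal G).
\end{equation}
In particular $\int G(\xi)\,dx$ is conserved if $G$ is $1$-homogeneous. By uniform approximation on $\{|\xi|=1\}$, this holds for all continuous $1$-homogeneous $G$.

\subsection{The nonlinear Koiter energy}\label{sec:koiter}
With $\varphi_\eta=\varphi+\eta\nu$, let
\[
\mathbb G_{ij}=\partial_i\varphi_\eta\cdot\partial_j\varphi_\eta-\partial_i\varphi\cdot\partial_j\varphi,\qquad
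\mathbb R_{ij}=\frac{\partial_{ij}\varphi_\eta\cdot(\partial_1\varphi_\eta\times\partial_2\varphi_\eta)}{|\partial_1\varphi\times\partial_2\varphi|}-\partial_{ij}\varphi\cdot\nu .
\]
As in \cite{KMN,MS}, the energy of a shell of thickness $\mathsf h$ is
\[
K(\eta)=\frac{\mathsf h}4\int_\Gamma\mathcal A\mathbb G:\mathbb G+\frac{\mathsf h^3}{48}\int_\Gamma\mathcal A\mathbb R:\mathbb R,
\]
where the elasticity tensor $\mathcal A(y)$ is smooth and positive definite on symmetric matrices. Expanding the definitions gives
\[
\mathbb G=\nabla\eta\otimes\nabla\eta+\mathbb G_0(y,\eta),\qquad\mathbb R=\bar\gamma(y,\eta)\nabla^2\eta+\mathbb R_0(y,\eta,\nabla\eta).
\]
Here $\mathbb G_0$, $\bar\gamma$, $\mathbb R_0$ are polynomials in $(\eta,\nabla\eta)$ with smooth coefficients, and $\mathbb R_0$ is at most quadratic in $\nabla\eta$. The factor $\bar\gamma(y,z)$ is the Jacobian of $\Lambda$, normalized to be $1$ at $z=0$. It is therefore positive for $z\in(z_-,z_+)$. For $\eta$ with values in $(z_-,z_+)$ it follows that
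\begin{equation}\label{coercive}
\|\nabla\eta\|_4^4+\|\bar\gamma\nabla^2\eta\|_2^2\le C(1+K(\eta)),
\end{equation}
with $C$ independent of $A$ and $J$. The functional $K$ is $C^1$ on $W^{2,2}(\Gamma)$, and $K'$ is bounded on bounded sets. We write $\delta_hf=f(\cdot+h)-f$.

\begin{lem}\label{lem:koiter}
Under \textup{(A)}, for $|h|\le1$ and a.e.\ $t$,
\[
\langle K'(\eta),\delta_{-h}\delta_h\eta\rangle\ge c\|\delta_h\nabla^2\eta\|_2^2-C|h|^{1/2}.
\]
\end{lem}

\begin{proof}
After one integration by parts in the term that pairs $\mathbb R_0$ with $\nabla^2b$,
\[
\langle K'(\eta),b\rangle=\int_\Gamma\big(\mathbb B\nabla^2\eta:\nabla^2b+f_1\cdot\nabla b+f_0b\big),\qquad\mathbb B=\tfrac{\mathsf h^3}{24}\bar\gamma^2\mathcal A\ge c .
\]
The field $f_1$ is affine in $\nabla^2\eta$. The function $f_0$ is quadratic in $\nabla^2\eta$, with a bounded leading coefficient. All other coefficients are polynomials in $(\eta,\nabla\eta)$. Hence $\|f_0\|_1+\|f_1\|_{3/2}\le C$.

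For $b=\delta_{-h}\delta_h\eta$, the Sobolev embeddings give $\|b\|_\infty+\|\nabla b\|_3+\|\delta_h\mathbb B\|_\infty\le C|h|^{1/2}$. The leading term is $\int\delta_h(\mathbb B\nabla^2\eta):\delta_h\nabla^2\eta$, and the discrete product rule concludes the proof.
\end{proof}

\section{Approximation of the pressure and of the data}\label{sec:approx}

\subsection{The approximate solutions}
We use the following special case of the main theorem of \cite{KMN} (Case II).

\begin{thm}[\cite{KMN}]\label{thm:KMN}
Let $\zeta>0$, $\kappa>4$ and $\mathcal O=\{\underline a\xi_1\le\xi_2\le\overline a\xi_1\}$, where $0<\underline a<\overline a<\infty$. Let the data satisfy \textbf{H2}, with $(\rho_0,Z_0)\in\mathcal O$ positive and bounded. Let $P$ be smooth on $\mathcal O\setminus\{0\}$ and equal to a multiple of $|\xi|^\kappa$ near the origin, and assume that
\[
c|\xi|^\kappa-C\le P\le C(1+|\xi|^\kappa),\qquad|\nabla P|+|\nabla^2P|\le C(1+|\xi|^{\kappa-1}).
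\]
Assume also that $P(\xi)+\mathcal R(\xi_1)$ is nondecreasing along the rays of $\mathcal O$, for some nonnegative $\mathcal R\in C_c^2([0,\infty))$. Then there is a weak solution in the sense of Definition \ref{def:weak}, with both exponents equal to $\kappa$, on every interval $(0,T)$ with $T<T_F$. Here $T_F>0$, and $T_F$ is finite only if $\eta$ approaches $z_-$ or $z_+$ as $t\to T_F$.
\end{thm}

Three normalizations in \cite{KMN} differ from ours, none of them essentially.
\begin{itemize}
\item The free energy there differs from $H$ by a continuous $1$-homogeneous function, whose integral is conserved by \eqref{ren}.
\item The lower bound for $P$ is written there with equal constants $c=C$. This is achieved by changing the unit of length while keeping the unit of mass, which only changes the physical constants in \eqref{system}.
\item The vanishing of $\bar\gamma$ is listed there as a second degeneracy. It can occur only at $z_\pm$.
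\end{itemize}

Fix $\kappa>\max\{4,\gamma\}$, and put $\delta_n=n^{-\kappa-1}$ and $\zeta_n=\zeta+1/n$. Keep $\eta_0$ and $\eta_1$, and on $\Omega_{\eta_0}$ define
\[
\rho_0^n=\min\{\rho_0,n\}+\tfrac1n,\qquad Z_0^n=\min\{Z_0,n\}+\tfrac1n,\qquad M_0^n=\sqrt{\rho_0^n+Z_0^n}\,\frac{M_0}{\sqrt{r_0}},
\]
with $M_0^n=0$ where $r_0=0$. These densities lie in a cone $\mathcal O_n$ as in Theorem \ref{thm:KMN}.

Choose a smooth function $p_n$ that vanishes near the origin and satisfies $|p_n-P|\le1/n$ for $|\xi|\le2n$. Let $\vartheta$ be smooth and nonincreasing, with $\vartheta=1$ on $(-\infty,1]$ and $\vartheta=0$ on $[2,\infty)$. Set
\begin{gather*}
P_n=\vartheta(|\xi|/n)\,p_n+\big(1-\vartheta(|\xi|/n)\big)(\xi_1^\gamma+\xi_2^\beta)+\delta_n|\xi|^\kappa,\\
\Theta_n=\xi_1^\gamma+\xi_2^\beta+\delta_n|\xi|^\kappa .
\end{gather*}
On $\mathcal O_n$, the derivative of $\xi_1\mapsto P_n(\xi_1,a\xi_1)$ is bounded below, and it is at least $1$ for large $\xi_1$. A function $\mathcal R$ that first rises steeply and then returns to zero with slope at least $-1$ meets the last hypothesis of Theorem \ref{thm:KMN}. We obtain solutions $(\rho^n,Z^n,u^n,\eta^n)$ on maximal intervals $[0,T_n)$. We write $\xi^n=(\rho^n,Z^n)$, $r^n=|\xi^n|$, $P^n=P_n(\xi^n)$ and $\Theta^n=\Theta_n(\xi^n)$.

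\subsection{Uniform bounds and a common time interval}
Let $H_n$ be the free energy of $P_n$. Then $P_n\to P$ and $H_n\to H$ locally uniformly. Uniformly in $n$,
\begin{equation}\label{growth}
c\Theta_n-C\le P_n\le C(\Theta_n+1),\qquad c\Theta_n-C\le H_n\le C(\Theta_n+1).
\end{equation}
The initial energies converge to the initial energy in Definition \ref{def:weak}, by dominated convergence and the choice of $\delta_n$.

By the energy inequality and \eqref{coercive}, $\eta^n$ is bounded in $L^\infty(W^{1,4})\cap W^{1,\infty}(L^2)$ on $[0,T_n)$. Extend $\eta^n$ constantly in time beyond $T_n$. By interpolation, the extended functions are uniformly H\"older continuous. A subsequence therefore converges locally uniformly on $[0,\infty)\times\Gamma$ to a function $\eta$.

Let $T_*\in(0,\infty]$ be the first time at which $\eta$ attains $z_-$ or $z_+$, and fix $T<T_*$. For large $n$, the functions $\eta^n$ take values in one compact interval $J\subset(z_-,z_+)$ on $[0,T]$. Hence $T_n>T$. By \eqref{coercive}, Assumption (A) holds uniformly in $n$. We extend $u^n$ by Lemma \ref{lem:dist}. The energy inequality and Lemma \ref{lem:korn} give, for every $\tau<\frac12$,
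\begin{equation}\label{bounds}
\begin{gathered}
\|\Theta^n+r^n|u^n|^2\|_{L^\infty(L^1)}+\|r^n\|_{L^\infty(L^m)}+\|u^n\|_{L^2(W^{1,2}(\R^3))}\le C,\\
\|\pt\eta^n\|_{L^\infty(L^2)}+\|\pt\eta^n\|_{L^2(L^4\cap W^{\tau,2})}+\sqrt{\zeta_n}\,\|\nabla\pt\eta^n\|_{L^2(L^2)}\le C .
\end{gathered}
\end{equation}
Each $\xi^n$ lies in $L^\infty(L^\kappa)$, and so satisfies \eqref{ren} on $(0,T)\times\R^3$.

\section{Estimates up to the interface}\label{sec:est}

In the proofs of this section we drop the index $n$. The function $\psi\in C_c^\infty(0,T)$ satisfies $0\le\psi\le1$ and $\|\psi'\|_{L^1}\le2$. At the end of each argument we let $\psi\uparrow1$.

\subsection{Higher integrability of the pressure}

\begin{prop}\label{prop:pressure}
Uniformly in $n$, $\displaystyle\int_{Q_{\eta^n}}(\Theta^n)^{1+s/3}\le C$.
\end{prop}

\begin{proof}
Let $\phi$ be bounded and vanish near the interface. Assume that $\dv\phi\in L^\infty$, that $\nabla\phi\in L^\infty(L^q)$ for all finite $q$, and that $\pt\phi\in L^2(L^6)$. By mollification, $(\psi\phi,0)$ is an admissible test pair. Hence
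\begin{equation}\label{test}
\int_{Q_\eta}\psi P\dv\phi\le C\|\phi\|_\infty+C\int_{Q_\eta}\Big(r|u||\pt\phi|+\big(r|u|^2+|\nabla u|\big)|\nabla\phi|\Big).
\end{equation}

\emph{Step 1: a weighted bound.} Take $\phi=Y$ from \eqref{Y}, with $a=s$. The right-hand side of \eqref{test} is bounded, by \eqref{w1} and \eqref{bounds}. Using \eqref{growth} and letting $\eps\to0$, we obtain
\begin{equation}\label{weightedP}
\int_{Q_\eta}\Theta\,d^{-s}\le C .
\end{equation}

\emph{Step 2: a truncated potential.} Let $f=f_k(\Theta)$, where
\[
f_k(\tau)=\frac s3\int_0^\tau(1+\sigma)^{s/3-1}\vartheta(\sigma/k)\,d\sigma .
\]
By \eqref{ren}, $f$ solves $\pt f+\dv(fu)=-f^\flat\dv u$ on $(0,T)\times\R^3$. Both $f$ and $f^\flat$ are bounded, and $f+|f^\flat|\le C\Theta^{s/3}$. They are therefore bounded in $L^\infty(L^{3/s})$ uniformly in $k$.

For $0<\ell\le1$ define
\[
\kk_\ell(x)=\frac{x}{4\pi|x|^3}\,\vartheta\Big(\frac{2|x|}\ell\Big).
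\]
The kernels $\partial_\ell\kk_\ell$ and $\dv\kk_\ell-\delta_0$ are bounded by $C\ell^{-3}\mathbf 1_{B_\ell}$. H\"older's inequality gives
\begin{equation}\label{kernel}
\ell^{-1}|\kk_\ell*f|+|\partial_\ell\kk_\ell*f|+|\dv(\kk_\ell*f)-f|\le C\ell^{-s}.
\end{equation}
The operator $\mathcal Tg=\sup_\ell|\nabla(\kk_\ell*g)|$ is a maximal truncated singular integral, and so is bounded on $L^q$ for $1<q<\infty$. We test with
\[
\phi(t,x)=\vartheta_\eps(d)\,(\kk_\ell*f)(t,x)\big|_{\ell=d(t,x)},\qquad\vartheta_\eps(d)=1-\vartheta(d/\eps).
\]
Note that $|\vartheta_\eps'(d)|\le C/d$. By \eqref{d1}, \eqref{kernel} and the equation for $f$, we have $|\phi|\le C$ and
\begin{gather*}
|\dv\phi-\vartheta_\eps f|\le Cd^{-s},\qquad|\nabla\phi|\le\mathcal Tf+Cd^{-s},\\
|\pt\phi|\le C\big(\cW d^{-s}+\mathcal T(fu)+I_1|f^\flat\dv u|\big),
\end{gather*}
where $I_1$ is the Riesz potential.

In \eqref{test}, the terms containing $d^{-s}$ are bounded by \eqref{weightedP} and \eqref{w1}. For the other terms, put $1/q=s/3+1/6$. The function $\mathcal Tf$ is bounded in $L^\infty(L^{3/s})$, and $3/s\ge2$. The functions $\mathcal T(fu)$ and $I_1|f^\flat\dv u|$ are bounded in $L^2(L^q)$. Since
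\[
\frac1m+\frac13+\frac s3=1=\frac1m+\frac16+\frac1q ,
\]
these terms are bounded by H\"older's inequality and \eqref{bounds}. Thus $\int\psi\vartheta_\eps Pf\le C$. It remains to use \eqref{growth} and let $\eps\to0$ and $k\to\infty$.
\end{proof}

\subsection{Compactness of the shell energy}

\begin{prop}\label{prop:shell}
The sequence $\eta^n$ is bounded in $L^2(0,T;W^{2+\sigma,2}(\Gamma))$ for every $\sigma<s/4$.
\end{prop}

\begin{proof}
Let $b=\delta_{-h}\delta_h\eta$ with $|h|\le1$. By Lemma \ref{lem:test}(i), $\cM(\psi\phi_b,\psi b)=0$. The embeddings of $W^{2,2}(\Gamma)$ and the embedding $W^{1/2-s,2}\subset L^{4/(1+2s)}$ give
\[
\|b\|_\infty+\|\nabla b\|_{3/s}\le C|h|^{s/2},\qquad\|\pt b\|_{4/(1+2s)}\le C|h|^{s/2}\|\pt\eta\|_{W^{(1-s)/2,2}} .
\]
We estimate the terms of $\cM$ with the help of \eqref{bounds}.
\begin{itemize}
\item The pressure term and the terms with $\psi'$ are at most $C\|b\|_{L^\infty(L^\infty)}$, because $\dv\phi_b=b\dv\bn$.
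\item The convective, viscous and damping terms are at most $C\|b\|_{L^\infty(W^{1,3/s})}$.
\item The two terms with $\pt b$ are at most $C\|\pt b\|_{L^2(L^{4/(1+2s)})}$, by \eqref{w2}.
\end{itemize}
Hence $\int\psi\langle K'(\eta),b\rangle\le C|h|^{s/2}$. Lemma \ref{lem:koiter} now yields $\int_0^T\|\delta_h\nabla^2\eta\|_2^2\le C|h|^{s/2}$, which implies the claim.
\end{proof}

\section{Limit passage \texorpdfstring{$n\to\infty$}{}}\label{sec:limit}

\subsection{Convergence of the approximations}
We pass to subsequences without relabelling. All integrals over space are taken over a fixed large ball. By Proposition \ref{prop:shell} and the Aubin--Lions lemma,
\begin{equation}\label{convs}
\eta^n\to\eta\ \text{ uniformly and in }L^2(W^{2,2}),\qquad u^n\rightharpoonup u\ \text{ in }L^2(W^{1,2}(\R^3)).
\end{equation}
The identity $\pt\eta^n\nu=\int_{z_-}^{\eta^n}\partial_z(\chi\,u^n\circ\Lambda)\,dz$ passes to the limit. This proves item (i) of Definition \ref{def:weak}.

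Let $\mathcal Y_{t,x}$ be the Young measure generated by $\xi^n$. We write $\ov G=\int G\,d\mathcal Y$ and $\cov(G_1,G_2)=\ov{G_1G_2}-\ov{G_1}\,\ov{G_2}$. Put $(\rho,Z)=\ov\xi$ and $r=\rho+Z$. These functions vanish outside $Q_\eta$.

By Proposition \ref{prop:pressure}, $\ov G$ is the weak $L^1$ limit of $G(\xi^n)$ whenever $G$ is continuous and $|G|\le C(1+\xi_1^\gamma+\xi_2^\beta)$. Moreover, $P^n-P(\xi^n)$ tends to zero in measure and is bounded in $L^{1+s/3}$. Hence $P^n\rightharpoonup\ov P$ in that space. The proposition also gives \eqref{gain}, since $1+s/3=5/3-1/m$.

Define the reference density
\[
\varrho=\rho+\iota Z,\qquad\iota=1\ \text{ if }\beta\ge\tfrac95,\qquad\iota=0\ \text{ if }\beta<\tfrac95 .
\]
By \eqref{gain} and \eqref{exponents} we have $\varrho\in L^2$. Therefore
\begin{equation}\label{key}
\varrho\,\dv u\in L^1((0,T)\times\R^3).
\end{equation}

Let $G\in\mathcal G$. By \eqref{ren}, $G(\xi^n)\to\ov G$ in $C_w([0,T];L^m)$. Since $m>6/5$, the convergence is strong in $L^2(W^{-1,2})$, and so $G(\xi^n)u^n\rightharpoonup\ov Gu$. Consequently
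\begin{equation}\label{barG}
\pt\ov G+\dv(\ov Gu)=-\ov{G^\flat\dv u},\qquad\ov G|_{t=0}=G(\rho_0,Z_0).
\end{equation}
Here $\ov{g\dv u}$ denotes the weak $L^2$ limit of $g(\xi^n)\dv u^n$. Taking $G=\xi_1$ and $G=\xi_2$ proves item (ii) of Definition \ref{def:weak}.

A cylinder compactly contained in $Q_\eta$ lies in $Q_{\eta^n}$ for large $n$. On such a cylinder, the momentum equation gives $r^nu^n\to ru$ in $C_w(L^{2m/(m+1)})$. This exponent exceeds $6/5$, because $m>3/2$. It follows that $r^nu^n\otimes u^n\to ru\otimes u$ in distributions there. This sequence is bounded in $L^2(L^{6m/(4m+3)})$, with $6m/(4m+3)>1$, and the interface is a null set. Hence
\begin{equation}\label{convective}
r^nu^n\rightharpoonup ru,\qquad r^nu^n\otimes u^n\rightharpoonup ru\otimes u\qquad\text{in }L^1((0,T)\times\R^3).
\end{equation}

\subsection{The effective viscous flux identity}
Put $k_0=(\frac43\mu+\lambda)^{-1}$. For every bounded continuous $g$ we have, almost everywhere,
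\begin{equation}\label{flux}
\ov{g\dv u}=\ov g\,\dv u+k_0\cov(g,P).
\end{equation}
This is the classical identity of Lions and Feireisl, and it is local. In the form of \cite[Proposition 7.36]{NS}, it holds on a cylinder on which the momentum equation is satisfied and
\begin{itemize}
\item $r^nu^n$ converges in $C_w(L^q)$ for some $q>6/5$, $u^n$ converges weakly in $L^2(W^{1,2})$, and $P^n$ converges weakly in some $L^q$ with $q>1$;
\item $g(\xi^n)$ is bounded and converges in $C_w(L^q)$ for all finite $q$, and $\pt g(\xi^n)+\dv(g(\xi^n)u^n)$ converges weakly in $L^2$.
\end{itemize}
For $g\in C_c^1(\R^2)$ with $g(0)=0$, we have checked these conditions on all interior cylinders. Constants satisfy \eqref{flux} trivially. The identity extends to all bounded continuous $g$, because $\xi^n$ is bounded in $L^1$ and $k_0P^n-\dv u^n$ is equi-integrable. Outside $Q_\eta$ the Young measure is $\delta_0$, and \eqref{flux} is trivial.

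\subsection{Renormalization at finite density}
The limit $Z$ may fail to be square integrable, so \eqref{DL} does not apply to it directly.

\begin{lem}\label{lem:chain}
Let $G\in\mathcal G$, $V=(\rho,Z,\ov G)$ and $S=(0,0,-\ov{G^\flat\dv u})$. Let $B\in C^1(\R^3)$ satisfy $\nabla B(v)=0$ for $v_1+v_2\ge M$. Then \eqref{DL} holds, with initial value $B(\rho_0,Z_0,G(\rho_0,Z_0))$.
\end{lem}

\begin{proof}
For $k\ge1$ let $t_k(\xi)=\int_0^{|\xi|}\vartheta(\sigma/k)\,d\sigma$ and $\tau_k(\xi)=t_k(\xi)\,\xi/|\xi|$. The function $V_k=(\ov{\tau_k},\ov{G\circ\tau_k})$ is bounded. By \eqref{barG}, it solves the continuity equations with a source $S+E_k$. Here $E_k$ is a weak limit of functions bounded by $Ck\mathbf 1_{\{r^n\ge k\}}|\dv u^n|$.

Apply \eqref{DL} to $V_k$. As $k\to\infty$, $V_k\to V$ almost everywhere. All these functions take values in a cone $\{v_1,v_2\ge0,\ |v_3|\le C(v_1+v_2)\}$, on which $B$, $\nabla B$ and $v\cdot\nabla B$ are bounded. Moreover, $\nabla B(V_k)$ vanishes outside $A_k=\{\ov{t_k}\le M\}$. It is therefore enough to prove that $\int_{A_k}|E_k|\to0$.

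Use \eqref{flux} with $g=t_k$. By \textbf{H3}, $t_kP\ge c\,t_k^{\beta+1}-Ct_k$. Integration over $A_k$ gives
\[
c\int_{A_k}\ov{t_k^{\beta+1}}\le CM\int\big(1+|\ov P|+|\dv u|\big)+C\Big(\int_{A_k}\ov{t_k^2}\Big)^{1/2}.
\]
Hence $\int_{A_k}\ov{t_k^{\beta+1}}\le C(M)$. Since $t_k\ge k$ where $|\xi|\ge k$, the Cauchy--Schwarz inequality yields
\[
\int_{A_k}|E_k|\le Ck\Big(k^{-\beta-1}\int_{A_k}\ov{t_k^{\beta+1}}\Big)^{1/2}\le C(M)\,k^{(1-\beta)/2}\to0 .\qedhere
\]
\end{proof}

\subsection{Strong convergence of the densities}
Let $G\in\mathcal G$ be convex. We define its defect and the corresponding source by
\begin{equation}\label{defect}
\begin{aligned}
D_G&=\ov G-G(\rho,Z)\ge0,\\
S_G&=\big(G^\flat(\rho,Z)-\ov{G^\flat}\big)\dv u-k_0\cov(G^\flat,P).
\end{aligned}
\end{equation}
By \eqref{flux}, $S_G=G^\flat(\rho,Z)\dv u-\ov{G^\flat\dv u}$.

\begin{lem}\label{lem:defect}
Let $G\in\mathcal G$ be convex, and let it extend smoothly to $\{\xi_1+\xi_2>0\}$. Suppose that for every $M>1$ there is $0\le A_M\in L^1$ with
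\[
S_G\le A_MD_G\qquad\text{on }\{\varrho>0,\ \tfrac1{2M}\le r\le2M\}.
\]
Then $D_G=0$ a.e.\ on $\{\varrho>0\}$.
\end{lem}

\begin{proof}
Let $\theta_\eps(\sigma)=\sigma^2/(\sigma^2+\eps^2)$. Choose $0\le\chi_M\le1$ smooth, supported in $[\frac1{2M},2M]$ and equal to $1$ on $[\frac1M,M]$, with $|\sigma\chi_M'(\sigma)|\le C$. Apply Lemma \ref{lem:chain} with
\[
B(v)=(v_1+\iota v_2)\,\theta_\eps\Big(\frac{v_3-G(v_1,v_2)}{v_1+v_2}\Big)\chi_M(v_1+v_2).
\]
Apart from the factor $\chi_M$, this function is $1$-homogeneous in the variables $(v_1,v_2,v_3-G)$. Its initial value is zero. Writing $D=D_G$ and integrating in space, we obtain for a.e.\ $t$
\[
\int\varrho\,\theta_\eps\Big(\frac Dr\Big)\chi_M(r)\Big|_t=\int_0^t\!\!\int\frac\varrho r\,\chi_M(r)\,\theta_\eps'\Big(\frac Dr\Big)S_G-\int_0^t\!\!\int\varrho\,\theta_\eps\Big(\frac Dr\Big)\,r\chi_M'(r)\dv u .
\]
The first integrand on the right is at most $2MA_M\,\sigma\theta_\eps'(\sigma)$, with $\sigma=D/r$. We have $0\le\sigma\theta_\eps'(\sigma)\le1$, and this quantity tends to zero pointwise as $\eps\to0$. By dominated convergence,
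\[
\int\varrho\,\mathbf 1_{\{D>0\}}\chi_M(r)\Big|_t\le C\iint_{\{r\notin[1/M,M]\}}\varrho\,|\dv u| .
\]
By \eqref{key}, the right-hand side tends to zero as $M\to\infty$.
\end{proof}

\begin{prop}\label{prop:dirac}
The measure $\mathcal Y_{t,x}$ is a Dirac mass for a.e.\ $(t,x)$.
\end{prop}

\begin{proof}
\emph{Step 1: the direction on $\{\varrho>0\}$.} Take $G=(\xi_1^2+\xi_2^2)^{1/2}$. Then $G^\flat=0$, so $S_G=0$, and Lemma \ref{lem:defect} gives $D_G=0$ on $\{\varrho>0\}$. This is the case of equality in the triangle inequality. Thus, on this set, $\mathcal Y$ is carried by the ray through $e=(\rho,Z)/r$.

\emph{Step 2: the amplitude on $\{\varrho>0\}$.} Take $G=|\xi|^2/(1+|\xi|)$ and write $x=|\xi|$. Then
\[
G^\flat=g(x)=\frac{x^2}{(1+x)^2},\qquad D_G=\frac{\ov{q(x)}}{(1+r)^2},\qquad\text{where }q(x)=\frac{(x-r)^2}{1+x}.
\]
Let $\frac1{2M}\le r\le2M$. We claim that, for all $x\ge0$,
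\begin{align}
|g(x)-g(r)-g'(r)(x-r)|&\le C_Mq(x),\label{g1}\\
(g(x)-g(r))\big(P(xe)-P(re)\big)&\ge-C_Mq(x).\label{g2}
\end{align}
The first inequality follows from Taylor's formula for bounded $x$, and from the linear growth of $q$ for large $x$. The second follows from \textbf{H4} when $r/2\le x\le2r$. For other $x$ we have $q(x)\ge c_M>0$. The left-hand side of \eqref{g2} is then bounded below, since $g$ is bounded and increasing, and $P$ is locally bounded and bounded below.

Since $\ov x=r$, \eqref{g1} gives $|\ov g-g(r)|\le C_MD_G$. By Step 1 and \eqref{g2},
\begin{align*}
\cov(g,P)&=\ov{(g-g(r))(P-P(re))}-(\ov g-g(r))(\ov P-P(re))\\
&\ge-C_M(1+|\ov P|)D_G .
\end{align*}
Thus Lemma \ref{lem:defect} applies, with $A_M=C_M(1+|\ov P|+|\dv u|)$. We conclude that $\mathcal Y$ is a Dirac mass on $\{\varrho>0\}$. If $\iota=1$ the proof is complete, since $\mathcal Y=\delta_0$ where $r=0$.

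\emph{Step 3: the set $\{\rho=0\}$ when $\iota=0$.} On this set $\mathcal Y$ is carried by the axis $\{\xi_1=0\}$. For $k>1$ put
\[
T_k(x)=\min\{x,k\},\qquad g_k=T_k-T_{1/k},\qquad L_k(x)=x\int_0^x\frac{g_k(\sigma)}{\sigma^2}\,d\sigma .
\]
Then $G_k=L_k(|\xi|)$ belongs to $\mathcal G$, with $G_k^\flat=g_k$. Since $L_k''=x^{-1}\mathbf 1_{(1/k,k)}$, the defect $D_{G_k}\ge0$ is nondecreasing in $k$.

After subtracting a linear function, $L_k$ is constant on $[k,\infty)$. So Lemma \ref{lem:chain} gives the renormalized equation for $L_k(r)$. Subtract it from \eqref{barG} and integrate in space:
\[
\int D_{G_k}(t)=\int_0^t\!\!\int S_{G_k}.
\]
By Step 2, $S_{G_k}=0$ on $\{\rho>0\}$.

On $\{\rho=0\}$, put $e_k=T_k(r)-\ov{T_k}$. This is nonnegative by concavity, and it tends to zero pointwise. The covariance of two nondecreasing functions is nonnegative, so \textbf{H5} gives $\cov(T_k,P)\ge c\cov(T_k,x^\beta)$. Next,
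\begin{align*}
\cov(T_k,x^\beta)&=\ov{(x^\beta-r^\beta)(T_k(x)-T_k(r))}+(\ov{x^\beta}-r^\beta)\,e_k\\
&\ge\ov{|T_k(x)-T_k(r)|^{\beta+1}}\ge e_k^{\beta+1}.
\end{align*}
Therefore, on $\{\rho=0\}$,
\begin{align*}
S_{G_k}&\le e_k|\dv u|-ck_0e_k^{\beta+1}+\frac Ck\big(|\dv u|+\ov{|P|}\big)\\
&\le\min\big\{e_k|\dv u|,\ C|\dv u|^{1+1/\beta}\big\}+\frac Ck\big(|\dv u|+\ov{|P|}\big).
\end{align*}
The integral of the last expression tends to zero by dominated convergence. By monotonicity in $k$, $D_{G_k}=0$ for all $k$. If $r>0$, then $L_k$ is strictly convex near $r$ for large $k$, and so $\mathcal Y$ is a Dirac mass. If $r=0$, then $\mathcal Y=\delta_0$.
\end{proof}

\subsection{The momentum balance and the energy inequality}
By Proposition \ref{prop:dirac}, $\xi^n\to(\rho,Z)$ in $L^1$ and, along a subsequence, almost everywhere. In particular $\ov P=P(\rho,Z)$.

Two kinds of test pairs are admissible for all large $n$. The first kind is $(\phi,0)$, with $\phi$ smooth and vanishing near $\Sigma_\eta$. The second is $(\phi_b,b)$, with $b$ smooth. For these pairs we can pass to the limit in every term. We use \eqref{convective}, the weak convergence of $P^n$, and the following consequences of \eqref{bounds} and \eqref{convs}:
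\begin{gather*}
\mathbf 1_{Q_{\eta^n}}\nabla u^n\rightharpoonup\mathbf 1_{Q_\eta}\nabla u,\qquad\pt\eta^n\rightharpoonup\pt\eta,\qquad\zeta_n\nabla\pt\eta^n\rightharpoonup\zeta\nabla\pt\eta\qquad\text{in }L^2,\\
K'(\eta^n)\to K'(\eta)\qquad\text{in }L^2(0,T;(W^{2,2})').
\end{gather*}
Lemma \ref{lem:test}(ii) then gives item (iii) of Definition \ref{def:weak}.

For item (iv), multiply the energy inequality of the $n$-th solution by a nonnegative test function in time. The kinetic energy of the mixture converges by \eqref{convective}, and the Koiter energy by \eqref{convs}. The free energy is treated with Fatou's lemma, using $H_n\ge-C$. The remaining terms on the left are weakly lower semicontinuous. The initial energies converge by Section \ref{sec:approx}.

\subsection{Summary of the proof of Theorem \ref{thm:main} and of Corollary \ref{cor}}
We have verified items (i)--(iv) of Definition \ref{def:weak} on $(0,T)$, as well as \eqref{gain}. The remaining regularity comes from \eqref{bounds} and Proposition \ref{prop:shell}. The conservation of $\int G(\xi^n)\,dx$ for $1$-homogeneous $G$ passes to the limit by strong convergence in $L^1$. A diagonal argument as $T\uparrow T_*$ gives a single solution on $[0,T_*)$. The behaviour at $T_*$ is the definition of $T_*$ in Section \ref{sec:approx}. This proves Theorem \ref{thm:main}.

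For Corollary \ref{cor}(a), let $\Pi$ be the nearest-point projection of the segment $\{|\xi|=1\}$ onto its intersection with $\mathcal O$. Extend the pressure by $P(\xi)=P(|\xi|\,\Pi(\xi/|\xi|))$. The extension satisfies \textbf{H3} and \textbf{H4} with $\gamma=\beta\ge9/5$, so Theorem \ref{thm:main} applies. Taking $G=\operatorname{dist}(\cdot,\mathcal O)$ shows that the solution stays in $\mathcal O$.

On the cone of \cite{KMN}, the function $1+\rho^\gamma+Z^\beta$ is comparable to $1+r^{\max\{\gamma,\beta\}}$. The pressure there is the sum of a part that is nondecreasing along rays and a part that is uniformly $C^2$ along rays, which implies \textbf{H4}. So the setting of \cite{KMN} is a special case of (a).

For (b), apply Theorem \ref{thm:main} with $\rho_0=0$, $\gamma=\max\{2,\beta\}$ and $P=\rho^\gamma+Z^\beta$. Conservation of mass gives $\rho=0$. \qed

\section{Appendix}

The following density lemma was used in Proposition \ref{prop:shell} and in the limit passage. Let $\mathcal B$ be the set of functions $b\in L^\infty(0,T;W^{2,2}(\Gamma))$ that vanish near $t=T$ and satisfy $\pt b\in L^2(0,T;L^4(\Gamma))$.

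\begin{lem}\label{lem:test}
Let $(\rho,Z,u,\eta)$ have the regularity of Definition \ref{def:weak} and satisfy its item \textup{(i)}. Suppose that $\cM(\phi_b,b)=0$ for all smooth $b\in\mathcal B$.
\begin{enumerate}
\item[(i)] Then $\cM(\phi_b,b)=0$ for all $b\in\mathcal B$.
\item[(ii)] Suppose in addition that $P(\rho,Z)\in L^q(Q_\eta)$ for some $q>1$, and that $\cM(\phi,0)=0$ for all $\phi\in C_c^\infty([0,T)\times\R^3)$ vanishing near $\Sigma_\eta$. Then item \textup{(iii)} of Definition \ref{def:weak} holds.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Mollify $b$ in $(t,y)$, after reflecting it across $t=0$. The mollifications converge uniformly, strongly in $L^2(W^{2,2})$, and weakly$^*$ in $L^\infty(W^{1,q})$ for all finite $q$. Their time derivatives converge in $L^2(L^4)$. Every term of $\cM$ passes to the limit. Here we use $\dv\phi_b=b\dv\bn$, the bound $r|u|^2\in L^1(L^{3/(3-s)})$, and \eqref{w2}.

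(ii) Let $\phi$ be smooth with trace $b\nu$. By Lemma \ref{lem:korn}, $\pt\eta\in L^2(L^4)$, and so $b=\phi(t,\Lambda(y,\eta))\cdot\nu$ belongs to $\mathcal B$. In view of (i), it suffices to show that $\cM(\phi_0,0)=0$ for $\phi_0=\phi-\phi_b$.

In $U\cap\Omega_\eta$ we have $|\phi_0|\le C(\eta-z)$, since $\phi_0$ has zero trace and $\partial_z\phi_0$ is bounded. For small $\eps$, put
\[
\phi_0^\eps=\big(1-\vartheta((\eta-z)/\eps)\big)\phi_0\quad\text{in }U,\qquad\phi_0^\eps=\phi_0\quad\text{in }\Omega_\eta\setminus U .
\]
Replacing $\eta$ and $b$ in this formula by their mollifications, and arguing as in (i), we obtain $\cM(\phi_0^\eps,0)=0$. Uniformly in $\eps$,
\[
|\nabla\phi_0^\eps|\le C(1+|\nabla\eta|\mathbf 1_U),\qquad|\pt\phi_0^\eps|\le C(1+|\pt\eta|\mathbf 1_U).
\]
These derivatives converge pointwise in $Q_\eta$ to those of $\phi_0$. The function $(r|u|^2+|P|+|\nabla u|)|\nabla\eta|\mathbf 1_U$ is integrable, because $\nabla\eta\in L^\infty(L^q)$ for all finite $q$. The function $r|u||\pt\eta|\mathbf 1_U$ is integrable by \eqref{w2}. Dominated convergence completes the proof.
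\end{proof}

\end{document}
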